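\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\overline p}
\newcommand{\nn}{\mathfrak n}
\newcommand{\dd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Log}{Log}

\title[Optimal hypercontractivity in semilinear problems]{Optimal hypercontractivity and stability estimates in semilinear problems}
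\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonautonomous second-order elliptic operators, semilinear parabolic equations, unbounded coefficients, hypercontractivity, best constants, Orlicz spaces, stability}
\subjclass[2020]{35K58, 37L15, 47D07}

\begin{document}

\begin{abstract}
We consider the equation $D_tu=\A(t)u+\psi(t,x,u,\nabla_xu)$ in $\Rd$, where $\A(t)$ is an elliptic operator with unbounded coefficients whose evolution system of measures satisfies a logarithmic Sobolev inequality. We compute the best constant in the $L^p$-$L^q$ estimate for the nonlinear evolution operator, for every $p>1$ and every $q\ge p$ below Nelson's exponent. At Nelson's exponent the estimate is false, and we find the sharp Orlicz estimates which replace it, both for the solution and for its gradient. We also obtain the optimal rate of decay to the null solution.
\end{abstract}

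\maketitle

\section{Introduction}

In this paper we determine the optimal form of the hypercontractivity theorem of Addona, Angiuli and Lorenzi \cite{AAL}. Let $I$ be an open right halfline or $\R$, and let
\[
\A(t)\zeta=\sum_{i,j=1}^dq_{ij}(t,\cdot)D_{ij}\zeta+\sum_{i=1}^db_i(t,\cdot)D_i\zeta,\qquad t\in I,
\]
be uniformly elliptic operators in $\Rd$, with possibly unbounded coefficients and diffusion matrix $Q=[q_{ij}]$, which admit a Lyapunov function. For $s\in I$ we study the problem
\begin{equation}\label{pb}
D_tu=\A u+\psi_u\ \text{ in }(s,+\infty)\times\Rd,\qquad u(s,\cdot)=f,
\end{equation}
where $\psi_u(t,x)=\psi(t,x,u(t,x),\nabla_xu(t,x))$. The linear problem is governed by a Markov evolution operator $G(t,s)$, see \cite{KLL}. The natural $L^p$-spaces are those of an \emph{evolution system of measures}, that is, a family of probability measures $\mu_t$ such that
\begin{equation}\label{inv}
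\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s,\qquad f\in C_b(\Rd),\ \ I\ni s<t.
\end{equation}
We write $\|\cdot\|_{p,t}$ for the norm of $L^p(\Rd,\mu_t)$. If $\psi$ is Lipschitz continuous in its last two arguments, \eqref{pb} defines nonlinear operators $\NN(t,s):f\mapsto u(t,\cdot)$ between these spaces. Their summability improving properties are controlled by the constants in the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\Ent_{\mu_t}(g^2)\le\frac2\rho\int_{\Rd}|\sqrt{Q(t,\cdot)}\,\nabla g|^2d\mu_t
\end{equation}
and in the one-sided condition
\begin{equation}\label{sign}
u\,\psi(t,x,u,v)\le\xi_0|u|+\xi_1u^2+k|u|\,|\sqrt{Q(t,x)}\,v|.
\end{equation}

For $\psi=0$, the operator $G(t,s)$ is a contraction from $L^p(\Rd,\mu_s)$ into $L^{\bp}(\Rd,\mu_t)$, where
\begin{equation}\label{pbar}
\bp=1+(p-1)e^{2T},\qquad T=\rho(t-s).
\end{equation}
This goes back to Nelson \cite{Nelson} and Gross \cite{Gross}, and to Angiuli, Lorenzi and Lunardi \cite{ALL} in the nonautonomous case. Nonlinearities $\psi=\psi(t,u)$ are treated in \cite{ALun}. For gradient dependent ones, \cite[Theorem 4.5]{AAL} reads, in our notation,
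\begin{equation}\label{old}
\|\NN(t,s)f\|_{q,t}\le\exp\Big(\xi_1(t-s)+k^2(t-s)\frac{e^{2T}-1}{\bp-q}\Big)\big[\|f\|_{p,s}+\xi_0(t-s)\big]
\end{equation}
for $p_0\le p<q<\bp$, and it contains a companion estimate for the gradient. The theorem requires conditions on the derivatives of the coefficients (which determine the threshold $p_0>1$), a second Lyapunov function, and growth conditions on $Q$ and $b$. We know of no later improvement.

Without these additional conditions, we prove in Theorem \ref{main} that, for all $1<p\le q<\bp$,
\begin{equation}\label{new}
\|\NN(t,s)f\|_{q,t}\le\exp\Big(\xi_1(t-s)+\frac{k^2}{2\rho}\Lambda_{p,q}(T)\Big)\|f\|_{p,s}+\xi_0\int_0^{t-s}e^{\xi_1r}dr,
\end{equation}
where
\begin{equation}\label{Lambda}
\Lambda_{p,q}(T)=\max_{0\le S\le\min\{T,1/2\}}\frac{(e^{T-S}-1+S)^2}{(p-1)e^{2(T-S)}-(q-1)(1-2S)}.
\end{equation}
\emph{Both constants in \eqref{new} are the best possible, for all values of the parameters} (Theorem \ref{sharp}). There are two regimes. For $q$ near $\bp$ the maximum is attained at $S=0$, and the Ornstein--Uhlenbeck operator is extremal. In this regime the term with $k^2$ in \eqref{old} exceeds the optimal one by the factor $2T\coth(T/2)>4$. For smaller $q$, the extremal evolution is an Ornstein--Uhlenbeck flow followed by a pure heat flow. We also bound the gradient in $L^q$, for all $p>1$ and under weaker conditions on the derivatives of the coefficients than in \cite{AAL}. On bounded time intervals this bound is sharp up to a constant factor.

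If $k>0$, the function $\NN(t,s)f$ need not belong to $L^{\bp}(\Rd,\mu_t)$. Theorem \ref{critical} gives what is true at this exponent. If $f\in L^p(\Rd,\mu_s)$ and $u=\NN(t,s)f$, then
\[
|u|^{\bp}e^{-2\beta\sqrt{\Log|u|}}\qquad\text{and}\qquad\bigg(\frac{|\nabla u|}{\sqrt{\Log|\nabla u|}}\bigg)^{\bp}e^{-2\beta\sqrt{\Log|\nabla u|}}
\]
are $\mu_t$-integrable, where $\beta=k\sqrt{\bp/(2\rho)}\,(e^T-1)$ and $\Log=\max\{1,\log\}$. Neither function can be multiplied by a factor which diverges at infinity, however slowly.

Finally, we show that $\NN(t,s)$ inherits supercontractivity and ultraboundedness from $G(t,s)$, and we study stability when $\xi_0=0$. In \cite[Theorem 5.1]{AAL} the $L^p$-norm of the solution is estimated with the exponential rate $\xi_1+k^2/(4(p-1))$. Under \eqref{LSI} the optimal rate turns out to be $\xi_1$, whatever the size of $k$.

The proof of \eqref{new} rests, as in \cite{AAL}, on Gross's differentiation of an $L^{p(t)}$-norm. We optimize over all nondecreasing functions $p(t)$, and the second regime comes from this monotonicity constraint. At the critical exponent we apply \eqref{LSI} with a multiplier which depends on the size of the solution. Gross's argument was carried over to Orlicz spaces, for linear problems, in \cite{BCR,RZ}. Hypercontractivity of perturbed linear semigroups is studied in \cite{Cattiaux}, and the integrability of stationary densities under bounded perturbations of the drift in \cite{BKS}. The dual form of Gross's computation is used for R\'enyi divergences in \cite{VW}, and in \cite{CYS} it yields bounds which are uniform in time for diffusions whose drifts differ by a bounded field.

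\subsection*{Notations}
We write $u(t)$ for $u(t,\cdot)$, $\Gamma(\zeta)=|\sqrt Q\,\nabla_x\zeta|^2$ and $\Ent_\nu(g)=\int g\log g\,d\nu-\int g\,d\nu\,\log\int g\,d\nu$. The measure $d\mu_r\,dr$ on $I\times\Rd$ is denoted by $d\mu$, and $B_n$ is the open ball of radius $n$ centered at $0$. For $I\ni s<t$ we set
\[
\CC(s,t)=C_b([s,t]\times\Rd)\cap C^{1,2}((s,t]\times\Rd),\qquad h(\tau)=\xi_0\int_0^\tau e^{\xi_1r}dr.
\]
Results of \cite{AAL} are numbered as in its arXiv version.

\section{Assumptions and preliminary results}

The next two sets of assumptions are in force throughout the paper.

\begin{hyp}\label{base}
\begin{enumerate}[\rm (i)]
\item $q_{ij},b_i\in C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$ for some $\alpha\in(0,1)$;
\item $Q$ is symmetric and $\langle Q(t,x)\xi,\xi\rangle\ge\kappa(t,x)|\xi|^2$, with $\kappa_0:=\inf\kappa>0$;
\item there are a function $0\le\varphi\in C^2(\Rd)$, which tends to $+\infty$ as $|x|\to+\infty$, and constants $a_1,a_2>0$ such that $\A(t)\varphi\le a_1-a_2\varphi$ for all $t\in I$.
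\end{enumerate}
\end{hyp}

\begin{hyp}\label{psi}
\begin{enumerate}[\rm (i)]
\item $\psi:I\times\Rd\times\R\times\Rd\to\R$ is continuous, it is H\"older continuous in $x$ uniformly on each compact set, and for some $L>0$
\[
|\psi(t,x,u_1,v_1)-\psi(t,x,u_2,v_2)|\le L(|u_1-u_2|+|v_1-v_2|);
\]
\item condition \eqref{sign} holds, for some $\xi_0,k\ge0$ and $\xi_1\in\R$.
\end{enumerate}
\end{hyp}

Letting $u\to0^\pm$ in \eqref{sign} shows that $|\psi(\cdot,\cdot,0,0)|\le\xi_0$.

We use the following facts from \cite{KLL}. For $f\in C_b(\Rd)$, the function $G(\cdot,s)f$ is the unique solution in $\CC(s,t)$ of \eqref{pb} with $\psi=0$, and $(G(t,s)f)(x)$ is the integral of $f$ against a probability measure. The maximum principle holds:
\begin{equation}\label{maxpr}
w\in\CC(s,t),\quad D_tw\le\A w\quad\Longrightarrow\quad w(t)\le G(t,s)w(s).
\end{equation}
Evolution systems of measures exist, and we fix any one of them. Finally, by \cite[Lemma 3.2]{KLL}, if $\zeta\in C^2(\Rd)$ is constant outside a compact set and $r_1<r_2\le t$, then
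\[
G(t,r_2)\zeta-G(t,r_1)\zeta=-\int_{r_1}^{r_2}G(t,r)\A(r)\zeta\,dr.
\]
Integrating against $\mu_t$, we see that $r\mapsto\mu_r$ is weakly continuous. By the product rule,
\begin{equation}\label{FP}
\int_{\Rd}\zeta(r_2)d\mu_{r_2}-\int_{\Rd}\zeta(r_1)d\mu_{r_1}=\int_{(r_1,r_2)\times\Rd}(D_t\zeta-\A\zeta)\,d\mu
\end{equation}
for every $\zeta\in C^{1,2}([r_1,r_2]\times\Rd)$ which is constant outside a compact set (compare \cite[Lemma 3.1]{ALL}).

\section{The semilinear problem in a bounded time interval}

We first reduce \eqref{pb} to a homogeneous differential inequality. We call $v\in\CC(s,t)$ a \emph{subsolution} if $\inf v>0$ and
\begin{equation}\label{sub}
D_tv\le\A v+k\sqrt{\Gamma(v)}\qquad\text{in }(s,t]\times\Rd.
\end{equation}

\begin{lemm}\label{reduction}
Let $u\in\CC(s,t)$ satisfy $u(D_tu-\A u)\le\xi_0|u|+\xi_1u^2+k|u|\sqrt{\Gamma(u)}$. For every $\eps>0$ there is a subsolution $v\ge\eps$ such that
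\begin{equation}\label{uv}
v(s)\le|u(s)|+\eps,\qquad|u(r)|\le e^{\xi_1(r-s)}v(r)+h(r-s),\quad r\in[s,t].
\end{equation}
Moreover, for every $\sigma>1$, setting $\omega_\sigma=\xi_1+k^2/(4(\sigma-1))$,
\begin{equation}\label{point}
|u(t)|\le e^{\omega_\sigma(t-s)}\big(G(t,s)|u(s)|^\sigma\big)^{1/\sigma}+h(t-s).
\end{equation}
\end{lemm}

\begin{proof}
Let $z(r)=e^{-\xi_1(r-s)}(|u(r)|-h(r-s))$. Where $z>0$ we have $u\neq0$, and there $z$ satisfies \eqref{sub} because $h'=\xi_0+\xi_1h$. Mollifying $\max\{\cdot,\eps\}$, we get a smooth, convex and nondecreasing function $\chi$, constant on $(-\infty,\eps/2]$, such that $\max\{y,\eps\}\le\chi(y)\le y^++\eps$. Then $v=\chi(z)$ is a subsolution which satisfies \eqref{uv}.

For any subsolution, setting $X=\sqrt{\Gamma(v)}/v$, we have
\[
(D_t-\A)v^\sigma\le\sigma v^\sigma[kX-(\sigma-1)X^2]\le\frac{\sigma k^2}{4(\sigma-1)}v^\sigma.
\]
Hence, by \eqref{maxpr},
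\begin{equation}\label{pointv}
v(r)\le e^{\frac{k^2(r-s)}{4(\sigma-1)}}\big(G(r,s)v(s)^\sigma\big)^{1/\sigma},\qquad r\in[s,t].
\end{equation}
Letting $\eps\to0$ we obtain \eqref{point}.
\end{proof}

In probabilistic terms, \eqref{point} is the familiar combination of Girsanov's formula and H\"older's inequality.

\begin{thm}\label{exist}
For $f\in C_c^\infty(\Rd)$ and $t>s$, problem \eqref{pb} has a unique solution $u_f\in\CC(s,t)$. For every $p\in(1,+\infty)$ the map $f\mapsto u_f(t)$ extends uniquely to a Lipschitz continuous map $\NN(t,s):L^p(\Rd,\mu_s)\to L^p(\Rd,\mu_t)$. Moreover, $\NN(t,s)u(s)=u(t)$ for every solution $u\in\CC(s,t)$ of the equation in \eqref{pb}.
\end{thm}

\begin{proof}
Fix $m>d+2$ and let $B_n$ contain the support of $f$. By the linear $L^m$-theory \cite[Chapter VII]{Lieb} and the contraction principle, the equation has a solution $u_n\in W^{1,2}_m((s,t+1)\times B_n)$ with datum $f$ and homogeneous Neumann boundary conditions. We can write
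\[
\psi_{u_n}=\psi(\cdot,\cdot,0,0)+c_nu_n+\langle\tilde b_n,\nabla_xu_n\rangle,\qquad|c_n|,|\tilde b_n|\le L.
\]
So the maximum principle bounds $\|u_n\|_\infty$ uniformly in $n$, and the local $L^m$-estimates bound $u_n$ in $W^{1,2}_m((s,t+1)\times B)$ for each ball $B$. Along a subsequence, $u_n$ and $\nabla_xu_n$ converge locally uniformly in $[s,t+1]\times\Rd$. The limit is a bounded strong solution $u_f$ with locally H\"older continuous gradient. Thus $\psi_{u_f}$ is continuous, and locally H\"older continuous in $x$. The interior Schauder estimates for such right-hand sides \cite{Brandt,Knerr} give $u_f\in\CC(s,t)$.

The difference of two solutions $u,\tilde u\in\CC(s,t)$ satisfies the assumption of Lemma \ref{reduction} with $(\xi_0,\xi_1,k)$ replaced by $(0,L,L/\sqrt{\kappa_0})$. By \eqref{point} with $\sigma=p$,
\[
|u(t)-\tilde u(t)|^p\le e^{C(t-s)}G(t,s)|u(s)-\tilde u(s)|^p.
\]
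The remaining assertions follow from this estimate, \eqref{inv} and the density of $C_c^\infty(\Rd)$ in $L^p(\Rd,\mu_s)$.
\end{proof}

In particular, under the assumptions of \cite[Theorem 4.5]{AAL}, $\NN(t,s)$ is the operator considered there. The next assumption is used only to estimate gradients.

\begin{hypo}\label{grad}
The first-order spatial derivatives of $q_{ij}$ and $b_i$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$, and there are locally bounded functions $\eta_1,\eta_2:I\to\R$ such that
\[
|\nabla_xq_{ij}(t,x)|\le\eta_1(t)\kappa(t,x),\qquad\langle\nabla_xb(t,x)\xi,\xi\rangle\le\eta_2(t)\kappa(t,x)|\xi|^2.
\]
\end{hypo}

For $\sigma\in(1,2]$ and $J\subset I$ we set $M_\sigma(J)=\sup_J\big(\eta_2+\frac{d^2\eta_1^2}{4(\sigma-1)}\big)^+$.

\begin{rmk}
Hypotheses 2.1 of \cite{AAL} imply Hypothesis \ref{grad}. In the notation used there, one can take $\eta_2=\sigma_{p_0}^+/\kappa_0-d^3\eta_1^2/(4(p_0-1))$. Then $M_\sigma(I)<+\infty$ for $\sigma\in[p_0,2]$.
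\end{rmk}

\begin{prop}\label{gradprop}
Assume Hypothesis $\ref{grad}$. Let $\sigma\in(1,2]$, $f\in C_c^\infty(\Rd)$ and $s\le r<t\le r+1$. Then
\begin{equation}\label{pointgrad}
|\nabla_xu_f(t)|\le\frac C{\sqrt{t-r}}\Big[\big(G(t,r)|u_f(r)|^\sigma\big)^{1/\sigma}+\xi_0(t-r)\Big],
\end{equation}
where $C$ depends only on $\sigma,\kappa_0,L$ and an upper bound for $M_\sigma([r,t])$. The same estimate holds for $u_f-u_g$, $g\in C_c^\infty(\Rd)$, with $\xi_0$ replaced by $0$.
\end{prop}

\begin{proof}
Let $u_n$ be as in the proof of Theorem \ref{exist}, and let $G_n$ be the evolution operator of $\A$ in $C(\overline B_n)$ with homogeneous Neumann conditions. Fix $x\in B_n$ and set $[g]_\tau=\big((G_n(t,\tau)|g|^\sigma)(x)\big)^{1/\sigma}$ for $\tau\in[r,t]$. This is the $L^\sigma$-norm with respect to a probability measure, and $[g]_t=|g(x)|$. Jensen's inequality, Lemma \ref{bernstein} and the evolution law give
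\[
[G_n(\tau,\tau')g]_\tau+[\nabla_xG_n(\tau,\tau')g]_\tau\le C(\tau-\tau')^{-1/2}[g]_{\tau'},\qquad r\le\tau'<\tau\le t.
\]
By the variation-of-constants formula and Minkowski's inequality, the bounded function $y(\tau)=[u_n(\tau)]_\tau+[\nabla_xu_n(\tau)]_\tau$ satisfies
\[
y(\tau)\le C(\tau-r)^{-1/2}[u_n(r)]_r+C\int_r^\tau(\tau-\tau')^{-1/2}(\xi_0+Ly(\tau'))\,d\tau'.
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} yields \eqref{pointgrad} with $u_n$ and $G_n$ in place of $u_f$ and $G$.

The functions $|u_n(r)|^\sigma$ are uniformly bounded, locally equi-Lipschitz, and converge to $|u_f(r)|^\sigma$. By local parabolic estimates and uniqueness in $\CC(r,t)$, it follows that $G_n(t,r)|u_n(r)|^\sigma\to G(t,r)|u_f(r)|^\sigma$ pointwise. So we can let $n\to+\infty$. The proof for $u_f-u_g$ is the same.
\end{proof}

Under Hypothesis \ref{grad} each $\mu_t$ has a continuous and positive density (see \cite[Chapters 6 and 8]{BKRS}), so $W^{1,p}(\Rd,\mu_t)$ is complete. Proposition \ref{gradprop} then shows that $\NN(t,s)$ is Lipschitz continuous from $L^p(\Rd,\mu_s)$ into $W^{1,p}(\Rd,\mu_t)$ for every $p\in(1,+\infty)$. By Fatou's lemma, \emph{it suffices to prove the upper bounds below for $f\in C_c^\infty(\Rd)$}.

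\section{The evolution operator and its summability improving properties}

\subsection{Hypercontractivity}
We add one assumption.

\begin{hypo}\label{lsi}
There is $\rho>0$ such that \eqref{LSI} holds for all $t\in I$ and $g\in C_c^1(\Rd)$.
\end{hypo}

\begin{rmk}
Hypotheses 4.3 of \cite{AAL}, with constants $K$ and $\xi_2$, imply Hypotheses \ref{psi} and \ref{lsi} with $\rho=\kappa_0/(2K)$ and $k=\xi_2^+/\sqrt{\kappa_0}$. With these values, the estimate in \cite[Theorem 4.5]{AAL} becomes \eqref{old}.
\end{rmk}

The following lemma, proved in the Appendix, justifies Gross's computation without any growth condition on the coefficients. Subscripts of $\phi$ denote partial derivatives.

\begin{lemm}\label{energy}
Let $v\in\CC(s,t)$ be a subsolution, $\ell=\log v$ and $X=\sqrt{\Gamma(\ell)}$. Then $X\in L^2((s,t)\times\Rd,\mu)$ and the following properties hold.
\begin{enumerate}[\rm (i)]
\item Let $\phi\in C^{1,2}([s,t]\times[\inf\ell,\sup\ell])$, with $\phi_\ell\ge0$, and $F=e^{\phi(r,\ell)}$. Then $Z(r)=\int_{\Rd}F\,d\mu_r$ is continuous in $[s,t]$, and for $r\in[s,t]$
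\begin{equation}\label{Z}
Z(r)\le Z(s)+\int_{(s,r)\times\Rd}F\big[\phi_r+k\phi_\ell X-(\phi_\ell^2-\phi_\ell+\phi_{\ell\ell})X^2\big]d\mu.
\end{equation}
\item Under Hypothesis $\ref{lsi}$, for almost every $r$ and every $\phi\in C^1([\inf\ell,\sup\ell])$,
\begin{equation}\label{LSIphi}
2\rho\Ent_{\mu_r}(e^{\phi(\ell)})\le\int_{\Rd}e^{\phi(\ell)}\phi_\ell^2X^2d\mu_r.
\end{equation}
\end{enumerate}
\end{lemm}

Let $T$ and $\bp$ be as in \eqref{pbar} and let $1<p\le q<\bp$. We set $P=p-1$, $R=q-1$ and
\[
\nn(S)=e^{T-S}-1+S,\qquad\dd(S)=Pe^{2(T-S)}-R(1-2S),\qquad Y(\tau)=\frac{Pe^{2\tau}}{2e^\tau-1}.
\]
Since $(1-2S)e^{2S}\le1$, we have $\dd>0$. The function $Y$ is increasing in $[0,+\infty)$ and takes the value $R$ at
\[
\tau_q=\log\frac{q-1+\sqrt{(q-1)(q-p)}}{p-1}.
\]
A direct computation gives
\[
(\nn^2/\dd)'(S)=2S\,\nn(S)\,\dd(S)^{-2}(2e^{T-S}-1)\big(Y(T-S)-R\big).
\]
Hence the maximum in \eqref{Lambda} is attained at
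\begin{equation}\label{Sstar}
S_*=\min\{1/2,\,(T-\tau_q)^+\}.
\end{equation}
In particular, $\Lambda_{p,q}(T)=(e^T-1)^2/(\bp-q)$ if $q-1\ge Y(T)$, whereas
\begin{equation}\label{pp}
(p-1)\Lambda_{p,p}(T)=\begin{cases}T/2,&T\le1/2,\\ (1-\frac12e^{\frac12-T})^2,&T\ge1/2.\end{cases}
\end{equation}

\begin{thm}\label{main}
Assume Hypothesis $\ref{lsi}$. Let $I\ni s<t$, $1<p\le q<\bp$ and $\E=\frac{k^2}{2\rho}\Lambda_{p,q}(T)$. Then, for every $f\in L^p(\Rd,\mu_s)$,
\begin{equation}\label{hyper}
\|\NN(t,s)f\|_{q,t}\le e^{\xi_1(t-s)+\E}\|f\|_{p,s}+h(t-s).
\end{equation}
If Hypothesis $\ref{grad}$ also holds, then
\begin{equation}\label{hypergrad}
\|\nabla_x\NN(t,s)f\|_{q,t}\le Ce^T\sqrt{\frac{1+\E}{\bp-q}}\,\Big[e^{\xi_1(t-s)+\E}\|f\|_{p,s}+h(t-s)\Big],
\end{equation}
where $C$ depends only on $p,\rho,\kappa_0,L,\xi_1$ and an upper bound for $M_{\min\{p,2\}}([\max\{s,t-1\},t])$.
\end{thm}

\begin{proof}
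\emph{Step 1.} We construct a nondecreasing function $y\in C^1([0,T])$ such that
\begin{equation}\label{path}
y(0)=P,\qquad y(T)\ge R,\qquad w:=y-\tfrac12y'>0,\qquad\frac12\int_0^T\frac{d\theta}{w(\theta)}=\Lambda_{p,q}(T).
\end{equation}
Set $\tau=T-S_*$ and $c=e^{-\tau}\dd(S_*)/\nn(S_*)$, and define
\[
y(\theta)=(P-c)e^{2\theta}+ce^\theta\ \text{ in }[0,\tau],\qquad y(\theta)=y(\tau)\ \text{ in }[\tau,T].
\]
In $[0,\tau]$ we have $w=ce^\theta/2$ and $y'=e^\theta[2Pe^\theta-c(2e^\theta-1)]$. So $y$ is nondecreasing provided that $c\le c_*:=2Pe^\tau/(2e^\tau-1)$.

If $S_*=0$, then $y(T)=R$, and the inequality $R\ge Y(T)$ is equivalent to $c\le c_*$.

If $S_*>0$, then $Y(\tau)\ge R$, with equality unless $S_*=1/2$. Therefore
\[
\dd(S_*)=Pe^{2\tau}-Y(\tau)(1-2S_*)=2Y(\tau)\nn(S_*),
\]
that is, $c=c_*$. It follows that $y'(\tau)=0$ and $y(T)=y(\tau)=ce^\tau/2=Y(\tau)\ge R$.

In both cases $y\in C^1([0,T])$ and $w(\theta)=\frac c2e^{\min\{\theta,\tau\}}$. Consequently
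\[
\frac12\int_0^T\frac{d\theta}{w(\theta)}=\frac{1-e^{-\tau}+S_*e^{-\tau}}c=\frac{\nn(S_*)^2}{\dd(S_*)}=\Lambda_{p,q}(T).
\]

\emph{Step 2.} We prove \eqref{hyper}. Let $f\in C_c^\infty(\Rd)$ and let $v$ be the subsolution associated with $u_f$ and $\eps$ by Lemma \ref{reduction}. Set
\[
p(r)=1+y(\rho(r-s)),\qquad m(r)=\log\|v(s)\|_{p,s}+\frac{k^2}{4\rho}\int_0^{\rho(r-s)}\frac{d\theta}{w(\theta)}.
\]
We apply Lemma \ref{energy} with $\phi(r,\ell)=p(r)(\ell-m(r))$, so that $Z(s)=1$ and $\phi_r=\frac{p'(r)}{p(r)}\phi-p(r)m'(r)$. By \eqref{LSIphi},
\[
\int_{\Rd}F\phi\,d\mu_r\le Z\log Z+\frac{p(r)^2}{2\rho}\int_{\Rd}FX^2d\mu_r.
\]
Since $p'(r)\ge0$, the integral with respect to $\mu_r$ in \eqref{Z} is at most
\[
\frac{p'(r)}{p(r)}Z\log Z+p(r)\int_{\Rd}F\Big[-m'(r)+kX-\Big(p(r)-1-\frac{p'(r)}{2\rho}\Big)X^2\Big]d\mu_r.
\]
The expression in square brackets equals $-k^2/(4w)+kX-wX^2\le0$, with $w=w(\rho(r-s))$. As $Z$ is bounded, we get $Z(r)-1\le C\int_s^r(Z-1)^+$. Hence $Z\le1$ by Gronwall's lemma. By \eqref{path} this gives
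\[
\|v(t)\|_{q,t}\le\|v(t)\|_{p(t),t}\le e^{m(t)}=e^{\E}\|v(s)\|_{p,s}.
\]
Now \eqref{hyper} follows from \eqref{uv} as $\eps\to0$.

\emph{Step 3.} We prove \eqref{hypergrad}. Set
\[
\delta=e^{-2T}(\bp-q)=P-Re^{-2T},\qquad\theta=\frac{\min\{1,\rho\}\,\delta}{8P(1+\E)},\qquad r=t-\frac\theta\rho.
\]
Since $\delta\le P\min\{1,2T\}$, we have $\theta\le\min\{1/8,T/4\}$ and $\max\{s,t-1\}<r<t$. Write the quotient in \eqref{Lambda} as
\[
\frac{(1-(1-S)e^{S-T})^2}{P-R(1-2S)e^{2S-2T}}
\]
and replace $T$ by $T-\theta$, for $S\le\min\{T-\theta,1/2\}$. The numerator decreases. The denominator, which was at least $\delta$, decreases by at most
\[
Re^{-2T}(e^{2\theta}-1)\le4P\theta\le\frac\delta{2(1+\E)}.
\]
Hence $q<1+Pe^{2(T-\theta)}$ and $\frac{k^2}{2\rho}\Lambda_{p,q}(T-\theta)\le\E\,\frac{2+2\E}{1+2\E}\le\E+1$. Applying \eqref{hyper} at time $r$, we obtain
\[
\|u_f(r)\|_{q,r}+\xi_0(t-r)\le C\big[e^{\xi_1(t-s)+\E}\|f\|_{p,s}+h(t-s)\big].
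\]
On the other hand, \eqref{pointgrad} with $\sigma=\min\{p,2\}$, Jensen's inequality and \eqref{inv} give
\begin{equation}\label{laststep}
\|\nabla_xu_f(t)\|_{q,t}\le C(t-r)^{-1/2}\big[\|u_f(r)\|_{q,r}+\xi_0(t-r)\big].
\end{equation}
These two estimates yield \eqref{hypergrad}.
\end{proof}

\begin{rmk}
Step 2 does not use Hypothesis \ref{psi}(i). So \eqref{hyper} is an a priori estimate for all solutions in $\CC(s,t)$ under the sole condition \eqref{sign} on $\psi$.
\end{rmk}

\subsection{The critical exponent}
For $z\ge0$ and $j=0,1$ we set
\[
\Phi_j(z)=z^{\bp}(\Log z)^{-j\bp/2}e^{-2\beta\sqrt{\Log z}},\qquad\beta=k\sqrt{\frac{\bp}{2\rho}}\,(e^T-1).
\]
These functions are increasing for large $z$, and $\Phi_j(cz)/\Phi_j(z)\to c^{\bp}$ as $z\to+\infty$, for every $c>0$.

\begin{thm}\label{critical}
Assume Hypothesis $\ref{lsi}$ and let $I\ni s<t$, $p\in(1,+\infty)$. Then the function
\[
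f\mapsto\int_{\Rd}\Phi_0(|\NN(t,s)f|)\,d\mu_t
\]
is bounded on bounded subsets of $L^p(\Rd,\mu_s)$. If Hypothesis $\ref{grad}$ also holds, the same is true of
\[
f\mapsto\int_{\Rd}\Phi_1(|\nabla_x\NN(t,s)f|)\,d\mu_t.
\]
\end{thm}

\begin{proof}
Let $f\in C_c^\infty(\Rd)$. The constants below depend on $f$ only through an upper bound for $\|f\|_{p,s}$. We fix
\[
\sigma=\min\{2,(1+p)/2\},\qquad N=(2\bp+1)/(p-\sigma).
\]

\emph{Step 1.} We choose a function $\phi$ for Lemma \ref{energy} and a multiplier $\lambda$ for \eqref{LSIphi}. In this step $\bp$ and $\beta$ are regarded as functions of $r\in[s,t]$, by replacing $T$ with $\rho(r-s)$ in their definitions. Setting $\nu=k\bp^{3/2}/\sqrt{8\rho}$, we have
\begin{equation}\label{odes}
\bp\,'=2\rho(\bp-1),\qquad\beta'=\rho\Big(2-\frac1{\bp}\Big)\beta+\frac{2\rho\nu}{\bp},\qquad k^2\bp^2=\frac{8\rho\nu^2}{\bp}.
\end{equation}
Let $\chi$ be a smooth nondecreasing function with $\chi(y)=y$ in $[0,2N]$, which is constant in $[2N+1,+\infty)$. For $\ell\ge1$ define
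\[
\phi(r,\ell)=\bp\,\ell-2\beta\sqrt\ell+\chi((t-r)\ell),\qquad\lambda(r,\ell)=1-\frac1{\bp}-\frac{\beta+\nu}{\bp^2\sqrt\ell}-\frac{c_0}\ell,
\]
where the constant $c_0>0$ will be chosen in a moment. The functions $y\chi'(y)$ and $y^2\chi''(y)$ are bounded. So, as $\ell\to+\infty$ and uniformly in $r$,
\[
\phi_\ell=\bp-\beta\ell^{-1/2}+O(\ell^{-1}),\qquad\phi_{\ell\ell}=O(\ell^{-3/2}),\qquad\lambda_\ell=O(\ell^{-3/2}).
\]
For $c_0=0$ we find that $(1-\lambda)\phi_\ell^2-\phi_\ell=\nu\ell^{-1/2}+O(\ell^{-1})$. The constant $c_0$ adds $c_0\phi_\ell^2/\ell$ to this quantity. Hence we can fix first $c_0$ and then $\ell_0\ge1$ so that, for $\ell\ge\ell_0$, we have $\phi_\ell\ge1$, $\frac{p-1}{2p}\le\lambda\le1$ and
\[
\mathcal D:=\phi_\ell^2-\phi_\ell+\phi_{\ell\ell}-\lambda\Big(\phi_\ell+\frac{\lambda_\ell}\lambda\Big)^2\ge\frac\nu{\sqrt\ell}.
\]
By the last identity in \eqref{odes}, for all $X\ge0$,
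\[
k\phi_\ell X-\mathcal DX^2\le\frac{2\rho\nu}{\bp}\sqrt\ell+O(1).
\]
(If $k=0$, the left-hand side is nonpositive.) Further,
\[
\lambda\phi=(\bp-1)\ell-\Big[\Big(2-\frac1{\bp}\Big)\beta+\frac\nu{\bp}\Big]\sqrt\ell+O(1),
\]
so the first two identities in \eqref{odes} give
\[
\phi_r-2\rho\lambda(\phi+\log\lambda)=-\ell\chi'((t-r)\ell)-\frac{2\rho\nu}{\bp}\sqrt\ell+O(1).
\]
The terms of order $\sqrt\ell$ cancel. Thus, for $\ell\ge\ell_0$ and $X\ge0$,
\begin{equation}\label{cancel}
\phi_r-2\rho\lambda(\phi+\log\lambda)+k\phi_\ell X-\mathcal DX^2\le C-\ell\chi'((t-r)\ell).
\end{equation}

\emph{Step 2.} We estimate the solution. Let $v$ be the subsolution associated with $u_f$ and $\eps=e^{\ell_0}$ by Lemma \ref{reduction}, and let $\ell,X,F,Z$ be as in Lemma \ref{energy}. Then $\ell\ge\ell_0$, $|u_f|+\xi_0\le Cv$ and $Z(s)\le C$. We apply \eqref{LSIphi} to $\phi+\log\lambda$. Since $\int\lambda F\,d\mu_r\le Z(r)$, we get
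\[
0\le2\rho Z\log^+Z+\int_{\Rd}\lambda F\Big[\Big(\phi_\ell+\frac{\lambda_\ell}\lambda\Big)^2X^2-2\rho(\phi+\log\lambda)\Big]d\mu_r
\]
for almost every $r$. Adding the time integral of this inequality to \eqref{Z} and using \eqref{cancel}, we obtain
\[
Z(r)+\int_{(s,r)\times\Rd}\ell\chi'F\,d\mu\le C+\int_s^r(2\rho Z\log^+Z+CZ)\,dr'.
\]
The equation $z'=2\rho z\log^+z+Cz$ has no blow-up, so by comparison the left-hand side is bounded by a constant. Since $F(t)=\Phi_0(v(t))$ and $|u_f|\le Cv$, the first assertion follows.

Moreover, where $(t-r)\ell\le2N$ we have $\chi'=1$ and $(\bp(t)-\bp(r))\ell\le C$. As $\beta(r)\le\beta(t)$, this gives $\Phi_0(v)\le CF$ there. Hence
\begin{equation}\label{layer}
\int_{\{s<r<t,\ (t-r)\ell\le2N\}}\ell\,\Phi_0(v)\,d\mu\le C.
\end{equation}

\emph{Step 3.} We estimate the gradient. Set
\[
g=|\nabla_xu_f(t)|,\qquad y=g/\sqrt{\Log g},\qquad\Omega_j=\{2^j\le\log g<2^{j+1}\}.
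\]
Since $\Phi_1(g)\le\Phi_0(y)$, it suffices to bound $\sum_{j\ge j_0}\int_{\Omega_j}\Phi_0(y)d\mu_t$ for some $j_0$ independent of $f$. Let $j$ be large and $r\in J_j:=[t-2^{1-j},t-2^{-j}]$. By \eqref{pointgrad}, there is a constant $C_1$ such that
\[
e^{\frac34\sigma2^j}\le y^\sigma\le C_1G(t,r)v(r)^\sigma\qquad\text{in }\Omega_j.
\]
Split $v(r)^\sigma=w_1+w_2+w_3$ according to whether $\ell<2^{j-1}$, $2^{j-1}\le\ell\le N2^j$ or $\ell>N2^j$.

For large $j$ we have $C_1G(t,r)w_1\le y^\sigma/3$ in $\Omega_j$.

By \eqref{pointv}, $\|v(r)\|_{p,r}\le C$, so $\int w_3\,d\mu_r\le Ce^{-(p-\sigma)N2^j}$. Let $\Omega_j'$ be the subset of $\Omega_j$ where $C_1G(t,r)w_3>y^\sigma/3$. By Markov's inequality and \eqref{inv}, $\mu_t(\Omega_j')\le Ce^{-(2\bp+1)2^j}$. Since $\Phi_0(y)\le e^{2\bp\,2^j}$ in $\Omega_j$, the set $\Omega_j'$ contributes at most $Ce^{-2^j}$ to the integral.

In $\Omega_j\setminus\Omega_j'$ we have $y^\sigma\le3C_1G(t,r)w_2$. As $\bp>\sigma$, the function $z\mapsto\Phi_0(z^{1/\sigma})$ is increasing and convex in some halfline $[z_0,+\infty)$. So
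\[
\Theta(z)=\Phi_0(\max\{z,z_0\}^{1/\sigma})-\Phi_0(z_0^{1/\sigma})
\]
is convex and nondecreasing in $[0,+\infty)$, with $\Theta(0)=0$ and $\Theta(z^\sigma)\le\Phi_0(z)$. For large $j$, Jensen's inequality gives
\[
\Phi_0(y)\le C\Theta\big(y^\sigma/(3C_1)\big)\le C\,G(t,r)\Theta(w_2)\qquad\text{in }\Omega_j\setminus\Omega_j'.
\]

Summing up, for every $r\in J_j$,
\[
\int_{\Omega_j}\Phi_0(y)\,d\mu_t\le Ce^{-2^j}+C\int_{\{2^{j-1}\le\ell\le N2^j\}}\Phi_0(v(r))\,d\mu_r.
\]
We average over $J_j$, which has length $2^{-j}$. In the last domain of integration, $2^j\le2\ell$ and $(t-r)\ell\le2N$. The intervals $J_j$ do not overlap, so the sum over $j$ is bounded thanks to \eqref{layer}.
\end{proof}

\subsection{Optimality}
Fix $d\ge1$, $\rho>0$, $\xi_0,k\ge0$ and $\xi_1\in\R$. Let $V\in C^\infty(\R)$ be nonincreasing, with $0<\inf V$, $V\le1/\rho$ and $\inf V'>-2$. We consider, for $r\in I=\R$,
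\begin{equation}\label{model}
\A(r)=\Delta-\gamma(r)\langle x,\nabla\rangle,\qquad\gamma=\frac{2+V'}{2V},\qquad\psi(r,x,u,v)=\xi_0+\xi_1u+kv_1.
\end{equation}
Since $\inf\gamma>0$, Hypotheses \ref{base}, \ref{psi} and \ref{grad} hold, with $\varphi(x)=|x|^2$ and $\eta_1=\eta_2=0$. Set $\varpi(r)=\exp(-\int_s^r\gamma)$. Then $(V\varpi^2)'=-2\varpi^2$, and Mehler's formula gives $\NN(t,s)f=h(t-s)+e^{\xi_1(t-s)}Hf$, where
\begin{equation}\label{mehler}
(Hf)(x)=\mathbb E f\Big(\varpi(t)x+ke_1\int_s^t\varpi\,dr+\big(V(s)-V(t)\varpi(t)^2\big)^{1/2}W\Big).
\end{equation}
Here $W$ is a standard Gaussian vector and $e_1$ is the first vector of the canonical basis. With $k=0$, this formula shows that the centered Gaussian measures $\mu_r$ with covariance $V(r)\,\mathrm{Id}$ form an evolution system. They satisfy Hypothesis \ref{lsi} by \cite{Gross}, since $V\le1/\rho$. The choice $V\equiv1/\rho$ gives the Ornstein--Uhlenbeck operator $\Delta-\rho\langle x,\nabla\rangle$.

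\begin{thm}\label{sharp}
Let $s<t$, $1<p\le q<\bp$, and let $\E$ be as in Theorem $\ref{main}$.
\begin{enumerate}[\rm (i)]
\item If $\|\NN(t,s)f\|_{q,t}\le C_1\|f\|_{p,s}+C_2$ for all $f$ and all the problems \eqref{model}, then $C_1\ge e^{\xi_1(t-s)+\E}$ and $C_2\ge h(t-s)$.
\item If $\|\nabla_x\NN(t,s)f\|_{q,t}\le C_1\|f\|_{p,s}+C_2$ for all $f$ and all the problems \eqref{model}, then
\[
C_1\ge\sqrt{\frac{\rho(1+\E)}{e\,(\bp-q)}}\;e^{\xi_1(t-s)+\E}.
\]
\item Let $V\equiv1/\rho$ and $j\in\{0,1\}$. If $\Psi\ge0$ is nondecreasing and $\Psi(z)/\Phi_j(z)\to+\infty$ as $z\to+\infty$, there is $f\in L^p(\Rd,\mu_s)$ such that
\[
\int_{\Rd}\Psi(|D_x^j\NN(t,s)f|)\,d\mu_t=+\infty.
\]
In particular, if $k>0$, then $\NN(t,s)$ does not map $L^p(\Rd,\mu_s)$ into $L^{\bp}(\Rd,\mu_t)$.
\end{enumerate}
\end{thm}

\begin{proof}
As in Nelson's theorem, we test on exponentials. For $a>0$, let $f_a$ be the positive multiple of $e^{ax_1/\varpi(t)}$ such that $\|f_a\|_{p,s}=1$. By \eqref{mehler}, $D_1Hf_a=aHf_a$ and
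\begin{equation}\label{gain}
\log\|Hf_a\|_{q,t}=\frac{ka}{\varpi(t)}\int_s^t\varpi\,dr-\frac{a^2}2\Big[\frac{PV(s)}{\varpi(t)^2}-RV(t)\Big].
\end{equation}

(i) Taking $f=0$ gives $C_2\ge h(t-s)$. Taking large multiples of $f_a$ gives $C_1\ge e^{\xi_1(t-s)}\|Hf_a\|_{q,t}$.

Fix $S\in[0,T]$ with $S<1/2$. Let $V_S$ be the continuous function which equals $1/\rho$ up to time $t-S/\rho$, has slope $-2$ in $(t-S/\rho,t)$, and is constant afterwards. Let $V$ be the mollification at scale $\eps$ of $(1-\eps)V_S+\eps/\rho$, which is an admissible function. As $\eps\to0$, we have $V(s)\to1/\rho$ and $V(t)\to(1-2S)/\rho$. Moreover, $\gamma$ converges boundedly to $\rho$ in $(s,t-S/\rho)$ and to $0$ in $(t-S/\rho,t)$. Hence \eqref{gain} converges to
\[
\frac1\rho\Big[ka\,\nn(S)-\frac{a^2}2\dd(S)\Big].
\]
Letting $S\to S_*$, we conclude that for every $a>0$
\begin{equation}\label{lower}
\log C_1\ge\xi_1(t-s)+\E-\frac{\dd(S_*)}{2\rho}(a-a_*)^2,\qquad a_*=\frac{k\nn(S_*)}{\dd(S_*)}=\sqrt{\frac{2\rho\E}{\dd(S_*)}}.
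\end{equation}
It remains to let $a\to a_*$.

(ii) Now \eqref{lower} holds with $\log a$ added to its right-hand side. We take
\[
a=a_*+\sqrt{\rho/\dd(S_*)}\ge\sqrt{\rho(1+\E)/\dd(S_*)}.
\]
Since $\nn(S_*)\le\nn(0)$ and $S_*$ maximizes $\nn^2/\dd$, we have $\dd(S_*)\le\dd(0)=\bp-q$. The assertion follows.

(iii) Here $Hf_a=\exp\big(ax_1-\frac{\bp a^2}{2\rho}+\frac{ka}\rho(e^T-1)\big)$. Therefore
\[
(Hf_a)^{\bp}d\mu_t=e^{\bp ka(e^T-1)/\rho}\,d\tilde\mu_a,
\]
where $\tilde\mu_a$ is the translate of $\mu_t$ by $(\bp a/\rho)e_1$. Fix $c>0$ and set $g_a=cD_1^jHf_a=ca^jHf_a$. In the slab $\Sigma_a=\{|x_1-\bp a/\rho|\le1\}$, as $a\to+\infty$,
\[
\log g_a=\frac{\bp a^2}{2\rho}+O(a),\qquad2\beta\sqrt{\log g_a}=\frac{\bp ka(e^T-1)}\rho+O(1).
\]
So $\int_{\Sigma_a}\Phi_j(g_a)d\mu_t$ is bounded from below by a positive multiple of $\tilde\mu_a(\Sigma_a)$, which does not depend on $a$. Since $g_a\to+\infty$ uniformly in $\Sigma_a$, it follows that $\int\Psi(g_a)d\mu_t\to+\infty$.

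For each $n\ge1$ we can thus choose $a_n$ such that $\int\Psi(2^{-n}e^{\xi_1(t-s)}D_1^jHf_{a_n})d\mu_t\ge n$. Let $f=\sum_n2^{-n}f_{a_n}$. The series converges in $L^p(\Rd,\mu_s)$ and all the functions $D_1^jHf_{a_n}$ are positive. Hence $|D_x^j\NN(t,s)f|\ge2^{-n}e^{\xi_1(t-s)}D_1^jHf_{a_n}$ for every $n$, and the integral diverges. For the last claim take $\Psi(z)=z^{\bp}$.
\end{proof}

\begin{rmk}
(i) After a dilation of $x$ we have $Q=\kappa_0\mathrm{Id}$ in \eqref{model}. So the constants are also optimal in terms of the parameters $\kappa_0,K,\xi_0,\xi_1,\xi_2$ of \cite{AAL}.

(ii) The value $p=1$ must be excluded when $k>0$, since for $p=q=1$ the right-hand side of \eqref{gain} is unbounded in $a$.

(iii) Optimality refers to the class of all problems which satisfy our hypotheses. If $S_*=0$, the bound \eqref{hyper} is already sharp for the Ornstein--Uhlenbeck operator. If $S_*>0$, our extremal operators are nonautonomous, and we do not determine the best constant for autonomous ones.
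\end{rmk}

\subsection{Supercontractivity and ultraboundedness}
Hypothesis \ref{lsi} is not needed here. We call $G$ supercontractive (resp.\ ultrabounded) if $G(t,s)$ is bounded from $L^p(\Rd,\mu_s)$ into $L^q(\Rd,\mu_t)$ for all $t>s$, $1<p<+\infty$ and $q<+\infty$ (resp.\ $q=+\infty$). Criteria for these properties can be found in \cite{AL14}. The next result shows that they pass to the nonlinear problem with no further assumption (compare \cite[Theorems 4.9 and 4.13]{AAL}).

\begin{coro}
Let $1<\sigma<p<+\infty$ and $p\le q\le+\infty$. If $G(t,s)$ maps $L^{p/\sigma}(\Rd,\mu_s)$ into $L^{q/\sigma}(\Rd,\mu_t)$ with norm $c$, then
\[
\|\NN(t,s)f\|_{q,t}\le c^{1/\sigma}e^{\omega_\sigma(t-s)}\|f\|_{p,s}+h(t-s).
\]
In particular, if $G$ is supercontractive (resp.\ ultrabounded), then $\NN(t,s)$ maps $L^p(\Rd,\mu_s)$ into $L^q(\Rd,\mu_t)$ for all $p>1$ and all finite $q$ (resp.\ $q=+\infty$). Under Hypothesis $\ref{grad}$, the same holds for $\nabla_x\NN(t,s)$.
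\end{coro}

\begin{proof}
Take $L^q$-norms in \eqref{point}. For the gradient, use \eqref{laststep}, which holds for all $q\in[p,+\infty]$, with $r=t-\min\{1,(t-s)/2\}$.
\end{proof}

\section{Stability of the null solution}

In this section $\xi_0=0$, so that $u\equiv0$ solves the equation. By \eqref{point}, for every $p>1$,
\begin{equation}\label{nolsi}
\|\NN(t,s)f\|_{p,t}\le e^{\omega_p(t-s)}\|f\|_{p,s}.
\end{equation}
This is the rate in \cite[Theorem 5.1(i)]{AAL}, and it gives stability when $\xi_1<-k^2/(4(p-1))$. Without further information the constant in \eqref{nolsi} cannot be lowered: apply Theorem \ref{sharp}(i) and \eqref{pp} with $\rho\le1/(2(t-s))$. Under a logarithmic Sobolev inequality, the condition $\xi_1<0$ is enough.

\begin{thm}
Assume Hypothesis $\ref{lsi}$ and $\xi_0=0$. For $p\in(1,+\infty)$, $I\ni s<t$ and $f\in L^p(\Rd,\mu_s)$,
\begin{equation}\label{stab}
\|\NN(t,s)f\|_{p,t}\le\exp\Big(\frac{k^2}{2\rho(p-1)}\Big)e^{\xi_1(t-s)}\|f\|_{p,s}.
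\end{equation}
Neither the rate $\xi_1$ nor the factor in front of $e^{\xi_1(t-s)}$ can be lowered. If Hypothesis $\ref{grad}$ also holds and $M_{\min\{p,2\}}(I)<+\infty$, there is a constant $C$ such that
\[
\|\nabla_x\NN(t,s)f\|_{p,t}\le Ce^{\xi_1(t-s)}\|f\|_{p,s},\qquad t\ge s+1.
\]
\end{thm}

\begin{proof}
By \eqref{pp}, $(p-1)\Lambda_{p,p}(T)$ increases to $1$ as $T\to+\infty$. So \eqref{stab} follows from Theorem \ref{main}, and its optimality from Theorem \ref{sharp}(i). For the gradient, combine \eqref{stab} with \eqref{laststep}, taking $q=p$ and $r=t-1$.
\end{proof}

\appendix
\section{Technical results}

We first construct cut-off functions from the Lyapunov function, a device familiar in the theory of Fokker--Planck equations (see \cite{BKRS}).

\begin{lemm}\label{cutoff}
Let $\vartheta$ be a smooth function on $[0,+\infty)$ with $\one_{[0,1]}\le\vartheta\le\one_{[0,2]}$, and set $\vartheta_n=\vartheta(\varphi/n)$. Then, for $I\ni s<t$,
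\[
\lim_{n\to+\infty}\int_{(s,t)\times\Rd}\big(|\A\vartheta_n|+\Gamma(\vartheta_n)\big)d\mu=0.
\]
\end{lemm}

\begin{proof}
The function $\chi(y)=1-((1-y/3)^+)^3$ is of class $C^2$, concave and nondecreasing in $[0,+\infty)$, with $\chi(0)=0$ and $\chi'\le1$. Moreover, $\chi'\ge1/9$ and $-\chi''\ge2/9$ in $[0,2]$. By \eqref{FP} with $\zeta=\chi(\varphi/n)$,
\[
\int_{(s,t)\times\Rd}\Big[\chi'\Big(\frac\varphi n\Big)\frac{a_1-\A\varphi}n-\chi''\Big(\frac\varphi n\Big)\frac{\Gamma(\varphi)}{n^2}\Big]d\mu\le\int_{\Rd}\chi\Big(\frac\varphi n\Big)d\mu_t+\frac{a_1(t-s)}n.
\]
Both terms in square brackets are nonnegative, and the right-hand side tends to $0$ by dominated convergence. Therefore the integral of $n^{-1}|\A\varphi|+n^{-2}\Gamma(\varphi)$ over $(s,t)\times\{\varphi\le2n\}$ tends to $0$. The assertion follows by the chain rule.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{energy}$]
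Let $\widetilde F=\widetilde F(r,z)$ be of class $C^{1,2}$ in $[s,t]\times[\inf v,\sup v]$, with $\widetilde F_z\ge0$, and let $w=\widetilde F(r,v)$. By \eqref{sub},
\[
(D_t-\A)w\le\mathcal R:=\widetilde F_r+k\widetilde F_z\sqrt{\Gamma(v)}-\widetilde F_{zz}\Gamma(v).
\]
Applying \eqref{FP} to $\vartheta_n^2w$ in $[r_1,r_2]\subset(s,t]$, we get
\begin{align}
&\int_{\Rd}\vartheta_n^2w(r_2)d\mu_{r_2}-\int_{\Rd}\vartheta_n^2w(r_1)d\mu_{r_1}\notag\\
&\quad\le\int_{(r_1,r_2)\times\Rd}\Big[\vartheta_n^2\mathcal R+C\Big(|\A\vartheta_n|+\Gamma(\vartheta_n)+\vartheta_n\sqrt{\Gamma(\vartheta_n)\Gamma(v)}\Big)\Big]d\mu,\label{local}
\end{align}
with $C$ independent of $n,r_1,r_2$. For $\widetilde F=z^2$, Young's inequality bounds the last integrand by $-\vartheta_n^2\Gamma(v)+C(1+|\A\vartheta_n|+\Gamma(\vartheta_n))$. Lemma \ref{cutoff} and Fatou's lemma then show that $\Gamma(v)$, and hence $X^2$, belongs to $L^1((s,t)\times\Rd,\mu)$.

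Now take $\widetilde F(r,z)=e^{\phi(r,\log z)}$. Then $\mathcal R$ is the integrand in \eqref{Z}, and it is $\mu$-integrable. We let $n\to+\infty$ in \eqref{local}. The error terms vanish by Lemma \ref{cutoff} and the Cauchy--Schwarz inequality. The function $Z$ is continuous, because $w$ is bounded and continuous and $r\mapsto\mu_r$ is weakly continuous. Letting $r_1\to s$ we obtain (i).

Finally, along a subsequence, for almost every $r$ we have $\int\Gamma(\vartheta_n)d\mu_r\to0$ and $X(r)\in L^2(\Rd,\mu_r)$. For such $r$, (ii) follows by applying \eqref{LSI} to $\vartheta_ne^{\phi(\ell(r))/2}$ and letting $n\to+\infty$.
\end{proof}

The last lemma is a variant of the Bernstein estimates in \cite{BL,AL17}. As before, $G_n$ is the Neumann evolution operator in $C(\overline B_n)$.

\begin{lemm}\label{bernstein}
Assume Hypothesis $\ref{grad}$. Let $\sigma\in(1,2]$, $I\ni r<t\le r+1$ and $c_\sigma=(\sigma-1)/(M_\sigma([r,t])+\kappa_0^{-1})$. Then
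\[
|\nabla_xG_n(t,r)g|^\sigma\le(c_\sigma(t-r))^{-\sigma/2}G_n(t,r)|g|^\sigma,\qquad g\in C(\overline B_n).
\]
\end{lemm}

\begin{proof}
By density we may assume that $g$ is smooth, with vanishing normal derivative. Then $z(\tau)=G_n(\tau,r)g$ is of class $C^{1,2}$ up to the boundary, and $\nabla_xz$ is of class $C^{1,2}$ in the interior. For $\eps>0$ set
\[
U=\eps+z^2+c_\sigma(\tau-r)|\nabla_xz|^2,\qquad\mathcal G=\Gamma(z)+c_\sigma(\tau-r)\sum_l\Gamma(D_lz).
\]
By the Cauchy--Schwarz inequality, $\Gamma(U)\le4U\mathcal G$. Differentiating the equation, we get
\[
(D_t-\A)U\le-2\mathcal G+c_\sigma|\nabla_xz|^2+2c_\sigma(\tau-r)\kappa\big(\eta_2|\nabla_xz|^2+d\eta_1|\nabla_xz||D_x^2z|\big).
\]
Since $\mathcal G\ge\kappa(|\nabla_xz|^2+c_\sigma(\tau-r)|D_x^2z|^2)$, Young's inequality gives
\begin{align*}
(D_t-\A)U^{\sigma/2}&=\frac\sigma2U^{\sigma/2-1}\Big[(D_t-\A)U+\Big(1-\frac\sigma2\Big)\frac{\Gamma(U)}U\Big]\\
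&\le\sigma U^{\sigma/2-1}\kappa|\nabla_xz|^2\Big[-(\sigma-1)+\frac{c_\sigma}{2\kappa_0}+c_\sigma M_\sigma([r,t])\Big]\le0.
\end{align*}
On $\partial B_n$ the Neumann condition implies that the outer normal derivative of $|\nabla_xz|^2$ equals $-\frac2n|\nabla_xz|^2$. So the outer normal derivative of $U^{\sigma/2}$ is nonpositive. By the maximum principle, $U(t)^{\sigma/2}\le G_n(t,r)(\eps+g^2)^{\sigma/2}$, and we conclude by letting $\eps\to0$.
\end{proof}

\end{document}
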